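\documentclass[reqno,10pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\n}{\mathbf{n}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\title[Collision and rebound in $\al$--Euler and second-grade fluids]{Collision and rebound of a rigid body in $\al$--Euler and second-grade fluids}
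\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a smooth rigid body in a bounded planar container filled with an incompressible $\al$--Euler fluid, or with a viscous second-grade fluid, under the no-slip condition. We prove that, whatever the viscosity, the body can reach the wall in finite time. If contacts are nondegenerate, we show that the solution has a unique global continuation through all collisions which preserves the balances of energy, vorticity and tangential momentum. The body always rebounds, and its distance to the wall behaves like $(t-T)^4$. In the inviscid case, as $\al\to0$, we obtain the Euler equations with elastic collisions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a rigid body which moves freely in a two-dimensional $\al$--Euler or second-grade fluid, and what happens when it meets the wall of its container.

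Let $\Om\subset\R^2$ be a smooth, bounded, simply connected domain. The body is the closure of another such domain. It has constant density $\rho>0$ and moment of inertia $\mathcal I$, while the fluid has density $1$. Its position $\xi=(X_B,\theta)\in\R^3$ consists of its center of mass and an angle. We write $B=B(\xi)$ for the region it occupies, and
\[
F(\xi)=\Om\setminus B(\xi),\qquad h(\xi)=\dist(B(\xi),\pa\Om),\qquad \cQ=\{\xi\;|\;B(\xi)\subset\Om\}.
\]
Given $\al>0$, $\nu\ge0$ and a constant gravity $g\in\R^2$, the equations of motion are
\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
\pa_tu+u\cdot\nabla u=\dv\Sigma+g,\quad \dv u=0, & \text{ in } F(\xi(t)),\\
u=0, & \text{ on }\pa\Om,\\
u=u_B\equiv\dot X_B+\dot\theta\,(X-X_B)^\perp, & \text{ on }\pa B(\xi(t)),\\
\rho|B|\ddot X_B=\int_{\pa B}\Sigma\n+\rho|B|g, &\\
\mathcal I\,\ddot\theta=\int_{\pa B}(X-X_B)^\perp\cdot\Sigma\n. &
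\end{array}
\right.
\end{equation}
Here $\n$ points out of $B$ and, with $(\nabla u)_{ij}=\pa_ju_i$ and $D=D(u)=\nabla u+\nabla u^T$, the stress is
\[
\Sigma=-\mathfrak p\,I+\nu D+\al D^\circ,\qquad D^\circ=\pa_tD+u\cdot\nabla D+D\nabla u+\nabla u^TD-D^2 .
\]
This is the second-grade fluid of Dunn and Fosdick \cite{DF}. For $\nu=0$ the first line of \eqref{sys} is the $\al$--Euler system, with unfiltered velocity $v=u-\al\Delta u$. In a fixed planar domain these equations are globally well posed \cite{CO}.

The $\al$--Euler model is inviscid, but it carries the boundary condition of a viscous fluid. One would like to know which of these two features governs its interaction with solid boundaries. Inviscid behavior was found in the limit $\al\to0$, see \cite{LNTZ,BI}. It was found again by Busuioc, Iftimie, Lopes Filho and Nussenzveig Lopes \cite{BILN} for a fixed disk which shrinks to a point. Their paper, which states this alternative explicitly, is our starting point.

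Collisions separate the two behaviors sharply. In a perfect fluid a disk can hit a wall with nonzero speed \cite{HM,MR}, and the equations do not say what happens next. In a Navier--Stokes fluid with the no-slip condition, a disk never reaches the wall. This is the no-collision paradox, proved by Hesla \cite{He} and Hillairet \cite{Hi}, and for a ball by Hillairet and Takahashi \cite{HT}. Frontal collisions have been recovered by making the body rough \cite{GH} or by letting the fluid slip \cite{GHW}; see \cite{Os} for a survey which includes compressible and other non-Newtonian models. Weak solutions exist beyond contact \cite{SST}, but with an external force they need not be unique \cite{St}. Rebound has been studied for deformable bodies, where it takes place without contact \cite{GSST}. For second-order fluids, a calculation of Ardekani, Rangel and Joseph \cite{ARJ} shows a tensile normal stress on a sphere approaching a wall. We are not aware of an earlier theorem on collisions for \eqref{sys}.

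We will see that \eqref{sys} behaves like neither classical model. The body does reach the wall, but with zero speed. A definite amount of energy concentrates at the point of contact, and the energy balance then forces the body to leave again.

To state this we use the potential vorticity. Extend $u$ by $u_B$ inside $B$, and write $u=\nabla^\perp\psi$ with $\psi\in H^2_0(\Om)$, and $\omega=\Delta\psi$. Set $q=\curl v$ in $F$. In $B$ set $q=\gamma/|B|$, where $\gamma$ is the circulation of $v$ around $B$. Let
\[
a(\psi,\eta)=\int_\Om\nabla\psi\cdot\nabla\eta+\al\,\Delta\psi\,\Delta\eta .
\]
The modified Biot--Savart law says that $\psi$ is the minimizer, for $\beta=\dot\xi$, in
\begin{equation}\label{BS}
\cR(\xi,\beta,q)=\min\Big\{\tfrac12a(\psi,\psi)+\int_\Om q\psi\;\Big|\;\psi\in H^2_0(\Om),\ \nabla^\perp\psi=u_B\text{ in }B(\xi)\Big\},
\end{equation}
where $u_B$ is the rigid velocity determined by $(\xi,\beta)$. Put $\lambda=\nu/\al$ and
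\[
W(\xi)=-(\rho-1)|B|\,g\cdot X_B,\qquad L=\cR+\frac{\rho-1}2\int_B|u_B|^2-W .
\]
We show in Section \ref{sect2} that, as long as $h>0$, system \eqref{sys} is equivalent to
\begin{equation}\label{vort}
\left\{
\begin{array}{l}
\pa_tq+u\cdot\nabla q+\lambda(q-\omega)=0\quad\text{ in }\Om,\\[1mm]
\dfrac{d}{dt}\pa_\beta L-\pa_\xi L+\lambda\,\pa_\beta\cR=0 .
\end{array}
\right.
\end{equation}
Let $\varrho$ equal $\rho$ in $B$ and $1$ in $F$. The energy $E=\frac12\int_\Om(\varrho|u|^2+\al|\nabla u|^2)$ satisfies
\begin{equation}\label{energy}
E(t)+W(\xi(t))+\nu\int_0^t\!\!\int_\Om|\nabla u|^2=E(0)+W(\xi(0)).
\end{equation}

We make one geometric assumption throughout.
\begin{itemize}
\item[(H)] If $B(\xi)\subset\overline\Om$ touches $\pa\Om$, then it does so at a single point, and the difference $k$ of the curvatures of $\pa B$ and $\pa\Om$ is positive there.
\end{itemize}
For instance, (H) holds if both sets are convex and the least curvature of $\pa B$ exceeds the largest curvature of $\pa\Om$. Near a contact position we can use coordinates $\xi=(h,\zeta)$, where $\zeta\in\R^2$ describes sliding and rolling. We call $p=\pa L/\pa\dot\zeta\in\R^2$ the \emph{tangential momentum}.

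A \emph{conservative solution} is a locally Lipschitz path $\xi:[0,\infty)\to\overline\cQ$, together with a weakly continuous $q:[0,\infty)\to L^2(\Om)$, with the following properties.
\begin{itemize}
\item[(C1)] On the open set of times where $h>0$, it is a strong solution of \eqref{sys} with potential vorticity $q$.
\item[(C2)] For almost every $t$, problem \eqref{BS} with $\beta=\dot\xi(t)$ defines a velocity $u(t)$, and \eqref{energy} holds.
\item[(C3)] If $T$ is a contact time, then $p(t)$ has a finite limit as $t\to T$ through times where $h>0$.
\end{itemize}
The definition contains no repulsive force, and it does not assume that the body leaves the wall. Our main result is the following.

\begin{theorem}\label{main}
Assume \textup{(H)}. Let $\al>0$, $\nu\ge0$ and $\xi_0\in\cQ$, and let $q_0\in L^r(\Om)$, $r>2$, be constant on $B(\xi_0)$. Consider the initial data $(\xi,\dot\xi,q)(0)=(\xi_0,\xi_1,q_0)$.
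\begin{enumerate}
\item[a)] There is a nonempty open set of velocities $\xi_1\in\R^3$ for which the body reaches the wall in finite time.
\item[b)] For every $\xi_1\in\R^3$ there exists a unique global conservative solution. It has finitely many contact times in each bounded interval. At each contact time $T$ we have $\dot\xi(t)=O((t-T)^2)$, and there is $e_T>0$ such that
\begin{equation}\label{law}
h(\xi(t))=\frac{k^3e_T^2}{1152\,\pi^2\al^2}\,(t-T)^4\,(1+o(1))\qquad\text{as }t\to T^\pm .
\end{equation}
\item[c)] Let $\nu=0$ and keep $(\xi_0,\xi_1,q_0)$ fixed. Every sequence $\al\to0$ has a subsequence along which the trajectories converge locally uniformly to a path $\xi$. On the set of times where $h(\xi(t))>0$, the velocities converge in $L^2(\Om)$, locally uniformly, to a solution of the Euler equations coupled with the rigid body, whose total energy is constant. Let $T$ be a contact time of $\xi$ which is not grazing, in the sense that $\limsup|\dot h|>0$ as $t\to T$ through times where $h>0$. Then $T$ is isolated, and $\dot\xi(T^+)$ is the mirror image of $\dot\xi(T^-)$ in the tangent plane to $\pa\cQ$, for the scalar product given by the inertia of the body plus its added inertia in the perfect fluid.
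\end{enumerate}
\end{theorem}

No symmetry or smallness is assumed. Part a) concerns strong solutions before their first contact, so it does not depend on (C2) and (C3). It applies to smooth data, such as $q_0=0$, and shows that the no-collision paradox fails for every $\al>0$ and every viscosity.

In part b), $e_T$ is the energy which concentrates at the point of contact. Conditions (C2) and (C3) select the continuation, and they are needed for uniqueness: our construction gives a solution leaving the wall for each positive value of this energy and each value of $p$. The situation is analogous to the collision of a peakon and an antipeakon in the Camassa--Holm equation, and we borrow the word conservative from Bressan and Constantin \cite{BC}. The Lagrangian description of a body in a fluid goes back to Kirchhoff; see \cite{GMS} for the perfect fluid in a bounded domain. The cubic lubrication profile which we use in the gap is classical, see \cite{Hi,GH}. We do not treat degenerate or simultaneous contacts, or three-dimensional flows.

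The paper is organized as follows. In Section \ref{sect2} we study the Biot--Savart law and derive \eqref{vort}. Section \ref{sect3} solves this system up to the first contact. Section \ref{sect4} contains estimates which are uniform as the gap closes. In Section \ref{sect5} we prove that collisions occur and we continue the solution through them. Uniqueness is proved in Section \ref{sect6}, and the limit $\al\to0$ is taken in Section \ref{sect7}.

\section{Notation, modified Biot--Savart law and Lagrangian formulation}\label{sect2}

We write $f\lesssim f'$ if $f\le Cf'$, and $f\simeq f'$ if also $f'\lesssim f$. We set $\|\psi\|_a^2=a(\psi,\psi)$ and $\cL=\al\Delta^2-\Delta$. Repeated indices are summed. Recall that $\|\Delta\psi\|_{L^2}=\|\nabla^2\psi\|_{L^2}$ on $H^2_0$.

In any coordinates on $\cQ$, let $Z_i=\nabla^\perp Y_i$ be the rigid vector field generated by $\pa/\pa\xi_i$. The function $Y_i(\xi,\cdot)$ is a polynomial defined up to a constant. Let
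\[
\cH(\xi)=\{\eta\in H^2_0(\Om)\;|\;\eta\text{ is constant on }B(\xi)\}.
\]
Let $\Psi_i\in H^2_0(\Om)$ be $a$-orthogonal to $\cH$ and equal to $Y_i$ on $B$, up to a constant. Let $\chi\in\cH$ solve $a(\chi,\eta)=-\int q\eta$ for all $\eta\in\cH$. The minimizer in \eqref{BS} is $\psi=\beta_i\Psi_i+\chi$, and
\begin{equation}\label{LE}
L=\tfrac12M\beta\cdot\beta+A\cdot\beta-U-W,\qquad E=\tfrac12M\beta\cdot\beta+U,
\end{equation}
where
\[
M_{ij}=a(\Psi_i,\Psi_j)+(\rho-1)\int_BZ_i\cdot Z_j,\qquad A_i=\int_\Om q\Psi_i,\qquad U=\tfrac12\|\chi\|_a^2 .
\]
The matrix $M$ dominates the inertia matrix of the body, so it is uniformly positive.

The minimizer is characterized by the vanishing on $\cH$ of the functional
\[
\ell(\eta)=a(\psi,\eta)+\int_\Om q\eta .
\]
Integrating by parts, this means that $\cL\psi=-q$ in $F$ and that the circulation of $v$ around $B$ is $\int_Bq$. Thus \eqref{BS} does recover the velocity from the potential vorticity. Since $\ell(\eta)$ depends only on $\eta|_B$ modulo constants, we may write $\ell(Y)$ for a polynomial $Y$. In particular $\pa_{\beta_i}\cR=\ell(Y_i)$.

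To compare nearby positions we use a smooth family of diffeomorphisms $\Theta_\xi$ of $\overline\Om$ which carry a reference position of the body onto $B(\xi)$. We set
\[
\wh\psi=\psi\circ\Theta_\xi,\qquad \wh q=(q\circ\Theta_\xi)\det\nabla\Theta_\xi,\qquad \Xi_j=(\nabla\Theta_\xi)^{-1}\pa_{\xi_j}\Theta_\xi ,
\]
and we define $\wh\cR$ by $\cR(\xi,\beta,q)=\wh\cR(\xi,\beta,\wh q)$. The pulled-back problem is posed on a fixed space and has coefficients which are smooth in $\xi$. Hence $\wh\cR$ is smooth in $(\xi,\beta)$ and $\wh q\in H^{-2}$. For fixed $q\in L^2$ we have $\pa_{\xi_j}\wh q=\dv(\wh q\,\Xi_j)$, and so
\begin{equation}\label{dR}
\pa_{\xi_j}\cR=\pa_{\xi_j}\wh\cR-\int_\Om\wh q\;\Xi_j\cdot\nabla\wh\psi .
\end{equation}

\begin{lemma}\label{lip}
Let $\xi$ range in a compact subset of $\cQ$ and $(\beta,q)$ in a bounded subset of $\R^3\times L^2$. Then $\psi$ is bounded in $H^4(F)$ and $u$ is bounded in $W^{1,\infty}(\Om)$. Moreover $u\in L^\infty$, $\omega\in L^1$, $\pa_\beta L$ and $\pa_\xi L$ are Lipschitz functions of $(\xi,\beta,q)\in\R^6\times W^{-1,3/2}(\Om)$.
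\end{lemma}

\begin{proof}
The value of the constant on $B$ is controlled by the $H^2$ norm of $\psi$. In $F$ we have a fourth order Dirichlet problem on a smooth domain. Right-hand sides in $L^2$, $H^{-1}$ and $W^{-1,3/2}$ give solutions in $H^4$, $H^3$ and $W^{3,3/2}$ respectively \cite[Chapter 2]{GGS}. This proves the bounds. The map $(\xi,q)\mapsto\wh q\in W^{-1,3/2}$ is Lipschitz. Hence $\wh\psi$ is a Lipschitz function of the data, with values in $W^{3,3/2}\subset C^1$ on each side of $\pa B$. Since $u$ is bounded in $W^{1,\infty}$ and $\omega$ in $BV$, undoing the change of variables gives the claims on $u$ and $\omega$. The other two follow from \eqref{LE} and \eqref{dR}, because $\Xi_j\cdot\nabla\wh\psi$ is bounded in $W^{1,3}_0$.
\end{proof}

On $\pa B$, let $\omega_+$ be the trace of $\omega$ from the fluid, and let $\kappa=\omega_+-\omega|_B$ be its jump. The jump of $\nabla^2\psi$ is then $\kappa\,\n\otimes\n$. Let $Z$ be a rigid field. Let $f$ be a continuous function which is polynomial in $B$ and $H^2$ in $F$, has zero Cauchy data on $\pa\Om$, and whose normal derivative jumps by $-\kappa Z\cdot\n$ across $\pa B$. Subtract from $f$ an $H^2_0$ extension of $f|_B$ and apply Green's formula in $F$. If $\wt a$ denotes $a$ with derivatives taken separately in $B$ and $F$, we get
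\[
\wt a(\psi,f)+\int qf=\ell(f|_B)+\al\int_{\pa B}\omega_+\kappa\,Z\cdot\n .
\]
Since $\omega|_B$ is constant and $\int_{\pa B}Z\cdot\n=0$, this can be written as
\begin{equation}\label{green}
\wt a(\psi,f)+\int qf-\frac\al2\int_{\pa B}\omega_+^2\,Z\cdot\n=\ell(f|_B)+\frac\al2\int_{\pa B}\kappa^2\,Z\cdot\n .
\end{equation}

Suppose first that $q$ is smooth, and take for $f$ the derivative $\pa_{\xi_i}\psi$ at a fixed point of $\Om$. It has the required jump, with $Z=Z_i$, because $\nabla\psi$ stays continuous across the moving boundary. The left-hand side of \eqref{green} is then the derivative of $\frac12a(\psi,\psi)+\int q\psi$. We obtain the Hadamard formula
\begin{equation}\label{had}
\pa_{\xi_i}\cR=\frac\al2\int_{\pa B}\kappa^2\,Z_i\cdot\n+\beta_j\,\ell(\pa_{\xi_i}Y_j).
\end{equation}
Both sides are continuous in $q\in L^2$, so it holds for all such $q$.

By a \emph{strong solution} of \eqref{sys} we mean one with $\xi(t)\in\cQ$ for which $|\ddot\xi|$, $\|u\|_{H^3(F)}$, $\|\pa_tu\|_{H^2(F)}$ and $\|\mathfrak p\|_{H^1(F)}$ are locally bounded in time.

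\begin{proposition}\label{equiv}
The strong solutions of \eqref{sys} correspond exactly to the solutions of \eqref{vort} for which $\xi$ is $C^1$ with values in $\cQ$, $q$ is weakly continuous in $L^2$, and $q(t)$ is constant on $B(\xi(t))$. They satisfy \eqref{energy}.
\end{proposition}

\begin{proof}
For such a solution of \eqref{vort}, $\wh q$ is Lipschitz in time with values in $H^{-1}$. Hence $\dot\xi=M^{-1}(\pa_\beta L-A)$ is Lipschitz, and so is $\wh\psi$, with values in $H^3$ on the fluid side. This is the regularity required of $\xi$ and $u$. By de Rham's theorem, \eqref{sys} is then equivalent to
\begin{equation}\label{weak}
\int_\Om\varrho\,(\pa_tu+u\cdot\nabla u-g)\cdot\phi+\frac12\int_F(\nu D+\al D^\circ):D(\phi)=0
\end{equation}
for all $\phi=\nabla^\perp\eta$, where $\eta\in C_c^\infty(\Om)$ agrees near $B$ with the stream function $Y$ of a rigid field $Z$. By density we may take $\phi=u$, which gives \eqref{energy}.

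Now keep $\eta$ fixed on a short time interval. The tensor $D$ vanishes in $B$, and $\pa B$ moves with the fluid. By the transport theorem, \eqref{weak} reads
\[
\frac d{dt}a(\psi,\eta)+\nu\int\omega\Delta\eta+\mathcal N(u)+\mathcal B(Z)=0,
\]
where $\mathcal B(Z)=(\rho-1)\int_B(\pa_tu+u\cdot\nabla u-g)\cdot Z$. Here $\mathcal N$ is a quadratic form which does not involve $B$ and is continuous on the divergence free fields of $H^1_0(\Om)$. Put $f=u\cdot\nabla\eta$. When $u\in C_c^\infty(\Om)$, the usual vorticity form of the $\al$--Euler equations gives $\mathcal N(u)=\int f\curl v=-a(\psi,f)$, and also $\int\omega\,\Delta u\cdot\nabla\eta=0$. By density,
\[
\mathcal N(u)=-\int\nabla\psi\cdot\nabla f-\al\int\omega\,(2\nabla u:\nabla^2\eta+u\cdot\nabla\Delta\eta)
\]
in general. For our velocity, $\int_F\omega\,\Delta u\cdot\nabla\eta=\frac12\int_{\pa B}\omega_+^2Z\cdot\n$, and the normal derivative of $f$ jumps by $-\kappa Z\cdot\n$. So \eqref{green} gives
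\[
\mathcal N(u)=\int q\,u\cdot\nabla\eta-\ell(u_B\cdot\nabla Y)-\frac\al2\int_{\pa B}\kappa^2Z\cdot\n .
\]
Moreover $\nu\int\omega\Delta\eta=\lambda\ell(Y)-\lambda\int(q-\omega)\eta$. Thus \eqref{weak} becomes
\begin{multline}\label{key}
\Big(\frac d{dt}+\lambda\Big)\ell(Y)-\ell(u_B\cdot\nabla Y)-\frac\al2\int_{\pa B}\kappa^2Z\cdot\n+\mathcal B(Z)\\
=\frac d{dt}\int q\eta-\int q\,u\cdot\nabla\eta+\lambda\int(q-\omega)\eta .
\end{multline}

If $Y$ is constant, the left-hand side vanishes. These test functions give the transport equation in $F$, together with $\frac d{dt}\int_Bq+\lambda\int_B(q-\omega)=0$. As $u$ is Lipschitz and $q$, $\omega$ are constant in $B$, this is equivalent to the first equation of \eqref{vort} in all of $\Om$.

The right-hand side of \eqref{key} then vanishes for every $\eta$. Take $Y=Y_i$, frozen at the time considered. Coordinate vector fields commute, which gives $\pa_{\xi_i}Y_j=\pa_{\xi_j}Y_i+Z_j\cdot\nabla Y_i$ up to a constant. By \eqref{had}, the first three terms of \eqref{key} equal $(\frac d{dt}+\lambda)\pa_{\beta_i}\cR-\pa_{\xi_i}\cR$. Finally, $\mathcal B(Z_i)$ is the Euler--Lagrange expression of $L-\cR$. This gives the second equation of \eqref{vort}, and every step is reversible.
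\end{proof}

\section{Existence of the solution up to the first contact}\label{sect3}

\begin{proposition}\label{local}
Let $\xi_0\in\cQ$, $\xi_1\in\R^3$, and let $q_0\in L^2(\Om)$ be constant on $B(\xi_0)$. There is a unique maximal strong solution, defined on an interval $[0,T)$. On compact subintervals, $(\xi,\dot\xi,q)\in\R^6\times W^{-1,3/2}$ depends continuously on the data and on $(\lambda,g)$. If $T<\infty$, then $\xi(t)$ converges to a point of $\pa\cQ$ as $t\to T$.
\end{proposition}

\begin{proof}
Use $(\xi,\pa_\beta L,q)$ as unknowns, so that $\beta=M^{-1}(\pa_\beta L-A)$. Given a path of these unknowns, compute $u$ and $\omega$ from \eqref{BS}. Obtain a new path by integrating the equations for $\xi$ and $\pa_\beta L$ and solving the linear transport equation. By Lemma \ref{lip}, for short times this map preserves the set of paths on which $(\xi,\pa_\beta L)$ stays near its initial value and $\|q\|_{L^2}\le\|q_0\|_{L^2}+1$.

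The difference $\delta q=q_1-q_2$ of two outputs solves
\[
\pa_t\delta q+u_1\cdot\nabla\delta q+\lambda\,\delta q=-\dv(q_2\,\delta u)+\lambda\,\delta\omega .
\]
The right-hand side is bounded in $W^{-1,3/2}$ by $C(\|\delta u\|_{L^\infty}+\|\delta\omega\|_{L^1})$. Transport by a Lipschitz flow is bounded on $W^{1,3}_0$, and hence on its dual $W^{-1,3/2}$. By Lemma \ref{lip} the map is a contraction in $C^0_t(\R^6\times W^{-1,3/2})$ for short times. The same estimate gives uniqueness and continuous dependence. At the fixed point $q$ remains constant on $B$, because $\omega$ is constant there.

By \eqref{energy}, the quantities $E$, $|\dot\xi|$ and $\|\omega\|_{L^2}$ are bounded. Also
\begin{equation}\label{qbound}
\|q(t)\|_{L^r}\le\|q_0\|_{L^r}+\lambda\int_0^t\|\omega\|_{L^r},\qquad r\ge2 .
\end{equation}
If $T<\infty$, then $\xi$ has a limit at $T$ and $q$ stays bounded in $L^2$. The limit is not in $\cQ$, since otherwise the solution could be extended.
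\end{proof}

\section{Estimates in the gap}\label{sect4}

Fix $\xi_*\in\pa\cQ$, with contact point $X_*$. In this section $\xi$ lies in a small neighborhood of $\xi_*$.

Near $X_*$ let $y$ be the distance to $\pa\Om$. By (H), the curve $\pa B(\xi)$ is a graph over the wall with a nondegenerate minimum $h(\xi)$. Translating the body shows that $dh\neq0$. We choose coordinates $\xi=(h,\zeta_1,\zeta_2)$ centered at $\xi_*$, and we label them $0,1,2$. By the Morse lemma with parameters, there is a coordinate $x$ along the wall, depending smoothly on $\xi$, in which the fluid near $X_*$ occupies the gap
\[
\cG=\{|x|<x_0,\ 0<y<H\},\qquad H=h+x^2 .
\]
We set $H=1$ in $\Om\setminus\cG$. We take $(x,y)$ positively oriented. The Euclidean metric is $J^2dx^2+dy^2$, where $J$ is smooth and positive, and
\[
J_0\equiv J|_{(x,y)=(0,h)}\to(2/k)^{1/2}\qquad\text{as }\xi\to\xi_* .
\]

From now on $\Theta_\xi$ maps $B(h,0)$ onto $B(h,\zeta)$, preserves the coordinates $(x,y)$ near $X_*$, and is smooth in $\xi$ up to $h=0$. To construct it, move from $(h,0)$ to $(h,\zeta)$ along a segment. Use a partition of unity to glue the velocity of the coordinate system near $X_*$, the rigid velocity near the rest of $\pa B$, and zero elsewhere. The resulting field is tangent to $\pa\Om$ and has the correct normal component on $\pa B$, and we take its flow.

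Let $s=y/H$. We write $f\in S^m$ if, as a function of $(x,s)$,
\[
|(H^{1/2}\pa_x)^i\pa_s^jf|\le C_{ij}H^m\quad\text{in }\cG\text{ for all }i,j,
\]
uniformly in $\xi$. For example $x\in S^{1/2}$ and $h\in S^1$. The derivative $\pa_y=H^{-1}\pa_s$ lowers the order by $1$, while the $x$ derivative at fixed $y$ lowers it by only $1/2$. Therefore
\begin{equation}\label{symb}
\Delta-H^{-2}\pa_s^2:S^m\to S^{m-1},\qquad \cL-\al H^{-4}\pa_s^4:S^m\to S^{m-3}.
\end{equation}

Normalize $Y_i$ to vanish at the point $(0,h)$, and let $b_i(x)=Y_i(x,H)$ and $d_i(x)=\pa_yY_i(x,H)$. The normal velocity of the body at that point is $\dot h$. Hence
\[
b_i(0)=0,\qquad b_0'(0)=J_0,\qquad b_1'(0)=b_2'(0)=0 .
\]
Let $P(s)=3s^2-2s^3$. We define $\Lambda_i\in H^2_0(\Om)$ to be $Y_i$ in $B$ and
\[
\Lambda_i=b_i(x)P(s)+H\,d_i(x)(s^3-s^2)\quad\text{in }\cG .
\]
Away from $X_*$ we extend it with uniformly bounded derivatives, by fixed cutoffs in the pulled-back variables. The same construction for $Y=1$ gives a function $\Lambda_*$, equal to $P(s)$ in $\cG$. We have $\Lambda_*\in S^0$, $\Lambda_0\in S^{1/2}$ and $\Lambda_1,\Lambda_2\in S^1$, and the same holds for the $\zeta$ derivatives of the $\wh\Lambda_i$.

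Set
\[
m_0=(1+\al h^{-3/2})^{1/2},\qquad m_1=m_2=(1+\al h^{-1/2})^{1/2}.
\]

\begin{lemma}\label{enest}
The following bounds are uniform for $h>0$ small and $\al$ bounded. First,
\begin{equation}\label{Mbound}
M\beta\cdot\beta\simeq m_0^2\beta_0^2+m_1^2(\beta_1^2+\beta_2^2).
\end{equation}
Next, for $l\ge0$, with $\wh q$ held fixed and $\|\cdot\|_{a^*}$ denoting the dual norm,
\begin{equation}\label{zeta}
\|\pa_\zeta^l\wh\Psi_i\|_a\lesssim m_i,\qquad\|\pa_\zeta^l\wh\chi\|_a\lesssim\|\wh q\|_{a^*},\qquad|\pa^l_\zeta M_{ij}|\lesssim m_im_j .
\end{equation}
Finally, with $q$ held fixed,
\begin{equation}\label{force}
|\pa_\zeta A_i|\lesssim m_i\|q\|_{L^2},\qquad|\pa_\zeta L|\lesssim1+E+\|q\|_{L^2}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Integrating the symbol bounds over the gap gives $\|\pa_\zeta^l\wh\Lambda_i\|_a\lesssim m_i$. The pulled-back forms are uniformly equivalent to $a$, and their $\zeta$ derivatives are bounded by $Ca$. The functions $\wh\Psi_i-\wh\Lambda_i$ and $\wh\chi$ solve Lax--Milgram problems for these forms on the space $\cH(h,0)$, which does not depend on $\zeta$. Differentiating these problems gives \eqref{zeta}, and in particular the upper bound in \eqref{Mbound}.

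For the lower bound let $\psi\in H^2_0(\Om)$ equal $\beta_iY_i+c$ on $B$, and put $b=\beta_ib_i$ and $d=\beta_id_i$. On each vertical segment of the gap, the Cauchy data of $\psi$ force
\begin{equation}\label{segment}
\int_0^H|\pa_y^2\psi|^2\,dy\gtrsim\frac{(c+b(x))^2}{H^3}+\frac{d(x)^2}H .
\end{equation}
The linear map $\beta\mapsto(b'(0),b''(0),d(0))$ is uniformly invertible. Indeed, if $b'(0)=d(0)=0$, the rigid motion is a rotation about the point $(0,h)$, and $b''(0)$ is $J_0^2$ times its angular velocity. Integrate \eqref{segment} over $|x|<h^{1/2}$ and replace $b$ and $d$ by their Taylor polynomials of degrees $2$ and $0$. The error is $O(h^{1/2}|\beta|^2)$. By equivalence of norms on polynomials we find
\begin{equation}\label{lower}
\|\nabla^2\psi\|_{L^2}^2\gtrsim h^{-5/2}c^2+h^{-3/2}\beta_0^2+h^{-1/2}|\beta|^2 .
\end{equation}
Together with the inertia of the body, this proves \eqref{Mbound}. Now \eqref{force} follows from \eqref{LE}, \eqref{dR}, \eqref{zeta} and the bounds $m_i|\beta_i|\lesssim E^{1/2}$, $i=0,1,2$.
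\end{proof}

For the rest of this section, and in Sections \ref{sect5} and \ref{sect6}, $\al$ is fixed. We write
\[
\sigma=h^{1/4},\qquad\text{so that }\ m_0\simeq\sigma^{-3},\quad m_1\simeq\sigma^{-1}.
\]
We also need pointwise information.

\begin{lemma}\label{rem}
If $R\in H^2_0(F)$ and $\cL R=f\in L^2(F)$, then $|\nabla^2R|\lesssim H\|f\|_{L^2}$ and $|\nabla R|\lesssim H^2\|f\|_{L^2}$ in $F$.
\end{lemma}

\begin{proof}
Assume $\|f\|_{L^2}=1$. Then $\|R\|_{H^2}\lesssim1$. On each vertical segment of the gap,
\begin{equation}\label{poinc}
\int_0^H\Big(\frac{R^2}{H^4}+\frac{|\nabla R|^2}{H^2}\Big)dy\lesssim\int_0^H|\nabla^2R|^2\,dy .
\end{equation}
Let $\vartheta(x)$ be $H^{-2}$ times a cutoff equal to $1$ for $|x|\le x_1$ and to $0$ for $|x|\ge2x_1$. We test the equation against $\vartheta^2R$. For $|x|\le x_1$ we have $|\nabla^j\vartheta|\lesssim H^{-j/2}\vartheta$. By \eqref{poinc}, the term coming from $-\Delta$ and each term in which a derivative falls on $\vartheta$ are bounded by
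\[
C(h+x_1^2)^{1/2}\|\vartheta\nabla^2R\|_{L^2}^2+C(x_1).
\]
Up to such terms, the three quantities $\int\Delta R\,\Delta(\vartheta^2R)$, $\|\Delta(\vartheta R)\|^2_{L^2}=\|\nabla^2(\vartheta R)\|^2_{L^2}$ and $\|\vartheta\nabla^2R\|^2_{L^2}$ agree. Moreover $|\int f\vartheta^2R|\lesssim\|\vartheta\nabla^2R\|_{L^2}$, again by \eqref{poinc}. For $x_1$ and $h$ small we conclude that $\|H^{-2}\nabla^2R\|_{L^2(F)}\lesssim1$.

Around a point of the gap, take a portion $K$ of the gap of length comparable to $H$. After dilation by $1/H$ it is a piece of a strip of unit width with uniformly smooth sides. The local $H^4$ estimate, the embedding $H^4\subset C^2$ and \eqref{poinc} give, at that point,
\[
|\nabla^2R|\lesssim H^{-1}\|\nabla^2R\|_{L^2(K)}+H\|f\|_{L^2(K)}\lesssim H .
\]
Away from $X_*$ the usual estimate applies. The bound for $\nabla R$ follows by integrating from the wall.
\end{proof}

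In the next statement, $R$ stands for various functions with $|\nabla^2R|\lesssim H$ and $|\nabla R|\lesssim H^2$.

\begin{proposition}\label{struct}
Let $\|q\|_{L^2}$ be bounded. In the gap,
\begin{equation}\label{exp}
\Psi_0\in J_0xP(s)+S^1+R,\qquad\Psi_1,\Psi_2\in S^1+R,\qquad\chi\in h^{5/2}S^0+R .
\end{equation}
In all of $\Om$,
\begin{equation}\label{point}
|\nabla\psi|\lesssim\frac{|\beta_0|}{H^{1/2}}+|\beta|+1,\qquad|\nabla^2\psi|\lesssim\frac{|\beta_0|}{H^{3/2}}+\frac{|\beta|}H+1 .
\end{equation}
Moreover,
\begin{equation}\label{Masym}
M_{00}=\tfrac{3\pi}2\al J_0^3\,h^{-3/2}+O(h^{-1}),\qquad M_{01},M_{02}=O(h^{-1/2}).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Lambda\in S^m$ be one of the functions $\Lambda_i$, $\Lambda_*$. It is cubic in $s$, so $\cL\Lambda\in S^{m-3}$ by \eqref{symb}. Solve $\al H^{-4}\pa_s^4f=-\cL\Lambda$ with zero Cauchy data at $s=0$ and $s=1$. Then $f\in S^{m+1}$ and $\cL(\Lambda+f)\in S^{m-2}$. After three such steps, with the corrections cut off away from $X_*$, we obtain $\Lambda'\in\Lambda+S^{m+1}$ with the same boundary data and with $\cL\Lambda'$ bounded in $F$.

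Let $c_i$ and $c_\chi$ be the values of $\Psi_i-Y_i$ and $\chi$ on $B$. By \eqref{lower} they are bounded, and $c_1,c_2=O(h)$. Lemma \ref{rem} gives
\[
\Psi_i=\Lambda_i'+c_i\Lambda'_*+R,\qquad\chi=c_\chi\Lambda'_*+R .
\]
Consider now $f\in S^m$ and $f'\in S^{m'}$, with $m,m'\ge0$ and with bounded derivatives outside the gap. We have $a(R,f)=O(1)$, and $a(f,f')=O(h^{m+m'-5/2})$ if $m+m'\le2$. If $m+m'\le3/2$, then \eqref{symb} and $J-J_0\in S^{1/2}$ give, more precisely,
\begin{equation}\label{bil}
a(f,f')=\al J_0\int_{-x_0}^{x_0}\!\int_0^1H^{-3}\,\pa_s^2f\,\pa_s^2f'\,ds\,dx+O(h^{m+m'-2}).
\end{equation}

By \eqref{lower}, $\|\Lambda_*'\|_a^2\gtrsim h^{-5/2}$. Since $a(\chi,\Lambda'_*)=-\int q\Lambda'_*=O(1)$, we get $c_\chi=O(h^{5/2})$. Next, $a(\Psi_0,\Lambda_*')=0$. The leading part $J_0xP$ of $\Lambda_0'$ is odd in $x$, and that of $\Lambda'_*$ is even. So \eqref{bil} gives $a(\Lambda_0',\Lambda_*')=O(h^{-3/2})$, and hence $c_0=O(h)$. This proves \eqref{exp} and \eqref{point}.

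The formula for $M_{00}$ follows from \eqref{bil}, since $\int_0^1(P'')^2=12$ and $\int_\R x^2H^{-3}dx=\frac\pi8h^{-3/2}$. For $j=1,2$, Taylor's formula shows that $\Psi_j$ is the sum of an even element of $S^1$, an element of $S^{3/2}$ and a remainder $R$. By parity again, $M_{0j}=O(h^{-1/2})$.
\end{proof}

\begin{lemma}\label{dh}
Let $\|q\|_{L^2}$ be bounded.
\begin{enumerate}
\item[a)] If $\beta_0=0$ and $|\beta|\lesssim\sigma^2$, then $|\pa_hL|\lesssim\sigma^{-2}$.
\item[b)] The function $U$ is Lipschitz in $\xi$ and $q\in H^{-2}$. In particular it extends continuously to $h=0$.
\item[c)] If $h=0$ and \eqref{BS} has an admissible function, then $\beta=0$ and $E\le U(\xi,q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case a), \eqref{point} gives $|\kappa|\lesssim\sigma^2/H+1$, so $\int_{\pa B}\kappa^2\lesssim\sigma^{-2}$. Also $\pa_hY_j$ is a bounded combination of the $Y_i$, up to a constant, and $|\ell(Y_i)|=|\ell(\Psi_i)|\lesssim\sigma^{-3}$. The claim follows from \eqref{had}.

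If $\beta=0$, then $\cR=-U$ and $\kappa$ is bounded, so \eqref{had} shows that $\pa_hU$ is bounded. With \eqref{force}, this gives b).

For c), let $\psi$ be admissible, with $h=0$. The right-hand side of \eqref{segment} is integrable near $x=0$ only if $c=b'(0)=b''(0)=d(0)=0$. So $\beta=0$ and $\psi=0$ on $B$. By \eqref{poinc} we can cut $\psi$ off near the contact point, and therefore $\psi$ is an $H^2$ limit of functions in $C_c^\infty(F)$. It follows that $E$ is the supremum of $-\int q\eta-\frac12\|\eta\|_a^2$ over $\eta\in C_c^\infty(F)$. Each such $\eta$ belongs to $\cH(\xi')$ for all $\xi'\in\cQ$ close to $\xi$, and $U(\xi',q)$ is the maximum of the same expression over $\cH(\xi')$. Letting $\xi'\to\xi$ proves the claim.
\end{proof}

\section{Temporal estimates, collision and rebound}\label{sect5}

We keep the coordinates $(h,\zeta)$, and refer to their domain as the chart. Let $N=(M_{ij})_{i,j=1,2}$, $M'=(M_{01},M_{02})$ and $A'=(A_1,A_2)$. Set
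\[
\wt p=p-A',\qquad\mu=M_{00}-M'\cdot N^{-1}M' .
\]
Then $\dot\zeta=N^{-1}(\wt p-M'\dot h)$, and the energy splits as
\begin{equation}\label{split}
E=e+V,\qquad e=\tfrac12\mu\dot h^2,\qquad V=\tfrac12N^{-1}\wt p\cdot\wt p+U .
\end{equation}
We call $e$ the normal energy. By \eqref{Mbound} and \eqref{Masym},
\begin{equation}\label{mu}
|N^{-1}|\lesssim\sigma^2,\qquad|N^{-1}M'|\lesssim1,\qquad e=\big(12\pi\al J_0^3+O(\sigma^2)\big)\dot\sigma^2 .
\end{equation}
The forces in \eqref{vort} are singular at $h=0$, but the next estimate shows that the variables $(\sigma,\zeta,e,p)$ evolve regularly.

\begin{proposition}\label{temporal}
Consider a strong solution which stays in the chart during a time interval of length at most $1$. Assume that $E+\|q\|_{L^2}+\lambda+|g|\le C_0$ on this interval, and that $|p|\le C_0$ at one time. Then, with constants depending on $C_0$ but not on a lower bound for $h$,
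\begin{equation}\label{temp}
|\dot p|\lesssim1,\qquad|\dot\xi|\lesssim\sigma^2,\qquad|\dot e|+\Big|\frac d{dt}\sigma^2\Big|\lesssim e+\sigma^2 .
\end{equation}
\end{proposition}

\begin{proof}
The tangential components of \eqref{vort} and \eqref{force} give $\dot p+\lambda p=O(1)$. So $p$ and $\dot p$ are bounded. By \eqref{point},
\begin{equation}\label{Psiinf}
\|\Psi_0\|_{W^{1,\infty}}\lesssim\sigma^{-2},\qquad\|\Psi_1\|_{W^{1,\infty}}+\|\Psi_2\|_{W^{1,\infty}}\lesssim1 .
\end{equation}
Hence $\wt p$ is bounded. Since $|\dot h|\lesssim\sigma^3e^{1/2}$, we get $|\dot\xi|\lesssim\sigma^2$ from \eqref{mu}.

We now take the Legendre transform of $L$ in $\dot\zeta$:
\[
L-p\cdot\dot\zeta=\tfrac12\mu\dot h^2+G\dot h-V-W,\qquad G=A_0+N^{-1}M'\cdot\wt p .
\]
Regard $\mu$, $G$ and $V$ as functions of $(h,\zeta,p,q)$. The normal component of \eqref{vort} becomes
\[
\frac d{dt}(\mu\dot h+G)=\tfrac12\pa_h\mu\,\dot h^2+\pa_hG\,\dot h-\pa_h(V+W)-\lambda(\mu\dot h+G)+O(1).
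\]
Let $\mathsf D=\frac d{dt}-\dot h\,\pa_h$ be the time derivative through $(\zeta,p,q)$ alone. When we multiply by $\dot h$, the singular terms containing $\pa_h\mu$ and $\pa_hG$ cancel, and we are left with
\begin{equation}\label{edot}
\dot e=-\tfrac12(\mathsf D\mu)\dot h^2-2\lambda e-\dot h\,\big(\mathsf DG+\lambda G+\pa_h(V+W)+O(1)\big).
\end{equation}

By \eqref{zeta} we have $|\mathsf D\mu|\lesssim\mu$ and $|\pa_\zeta(N^{-1}M')|\lesssim\sigma^{-2}$. The transport equation gives
\[
\mathsf DA_i=\pa_\zeta A_i\cdot\dot\zeta+\int q\,u\cdot\nabla\Psi_i+\lambda\int(\omega-q)\Psi_i .
\]
By \eqref{force} and \eqref{Psiinf}, it follows that $|G|+|\mathsf DG|\lesssim\sigma^{-2}$. Finally, $-\pa_h(V+W)$ is the value of $\pa_hL$ at $\beta=(0,N^{-1}\wt p)$, which is $O(\sigma^{-2})$ by Lemma \ref{dh}. Thus \eqref{edot} gives $|\dot e|\lesssim e+\sigma e^{1/2}$. Since $|\dot\sigma|\simeq e^{1/2}$, the proof is complete.
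\end{proof}

Suppose that a strong solution reaches $\xi_*\in\pa\cQ$ at a finite time $T$. By Proposition \ref{temporal}, $p$ and $e$ have limits $p_T$ and $e_T$. Gronwall's lemma shows that $e+\sigma^2$ cannot tend to zero, so
\begin{equation}\label{epos}
e_T>0 .
\end{equation}
By \eqref{mu}, $\dot\sigma^2\to e_T/(12\pi\al(2/k)^{3/2})$, which is \eqref{law} for $t<T$. Note that $\frac12\|\dot h\Psi_0\|_a^2\to e_T$, while $\dot h\Psi_0$ tends to zero in $W^{2,\infty}$ away from $X_*$. So the energy $e_T$ concentrates at the contact point.

We may assume $2<r<3$. From \eqref{point} and \eqref{temp} we get
\begin{equation}\label{omr}
\|\omega\|_{L^r}\lesssim\sigma^{-3+6/r}.
\end{equation}
This is integrable in time, because $\sigma\simeq|t-T|$. By \eqref{qbound}, $q$ stays bounded in $L^r$. As $\pa_tq$ is bounded in $H^{-2}$, $q(t)$ has a weak limit $q_T\in L^r$, which is constant on $B(\xi_*)$.

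\begin{proof}[Proof of Theorem \ref{main} a)]
We first show that the set of $(\xi_1,q_0,\lambda,g)$ leading to a collision is open. Take a solution with contact time $T$, and a time $t_1<T$ close to $T$. By Proposition \ref{local}, all sufficiently close solutions satisfy $e\ge e_T/2$, $\dot h<0$ and $\sigma\lesssim T-t_1$ at time $t_1$. Proposition \ref{temporal} applies to them with a constant $C_0$ independent of $t_1$. Thus, unless they touch the wall first, they stay in the chart and satisfy $\dot\sigma\le-c$ during a time $\tau$, where $c,\tau>0$ do not depend on $t_1$. If $T-t_1$ is small enough, they all touch the wall.

Next let $q_0=0$, $\lambda=0$ and $g=0$. Then $\xi(t)$ is a geodesic of the smooth metric $M$ on the component of $\cQ$ containing $\xi_0$. This component has a boundary point $\xi_*$, obtained by translating the body. By \eqref{Mbound}, the curve $h\mapsto(h,0)$ which ends at $\xi_*$ has finite length, since $\int_0h^{-3/4}dh<\infty$. So the metric is incomplete. By the Hopf--Rinow theorem, some geodesic issued from $\xi_0$ has a finite lifetime, and by Proposition \ref{local} it ends in a collision. Let $\beta$ be its initial velocity.

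Finally, if $(\xi,q)$ solves \eqref{vort} and $S>0$, then $(\xi(t/S),S^{-1}q(t/S))$ solves it with parameters $(\lambda/S,g/S^2)$. This turns the data $(S\beta,q_0,\lambda,g)$ into data which tend to $(\beta,0,0,0)$ as $S\to\infty$. By openness, for $S$ large, all velocities $\xi_1$ near $S\beta$ lead to a collision.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{main} b)]
Let $T$ be the first contact time. For small $\delta>0$, consider the strong solution which starts at time $T$ from the position $(\delta,0)$, with
\[
p=p_T,\qquad e=e_T,\qquad\dot h>0 .
\]
Its initial vorticity is $q_T$ outside $B(\delta,0)$, and equals the constant $q_T|_{B(\xi_*)}$ inside. This converges to $q_T$ in $L^r$ as $\delta\to0$.

The energies of these solutions are bounded, by \eqref{split}. By Proposition \ref{temporal}, there is an interval $[T,T+\tau]$, independent of $\delta$, on which they stay in the chart and satisfy $e\ge e_T/2$. In particular $\dot\sigma\ge c>0$, so they exist on the whole interval. The functions $\xi$, $p$, $e$ are uniformly Lipschitz. The vorticities are bounded in $L^r$ by \eqref{omr}, and they are relatively compact in $C^0([T,T+\tau];W^{-1,3/2})$.

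Pass to a convergent subsequence. On compact subsets of $(T,T+\tau]$ the velocity $\dot\xi$ is a continuous function of $(\xi,p,e,q)$, and Lemma \ref{lip} shows that the limit solves \eqref{vort}. As $t\to T^+$, the limit satisfies $(\xi,p,e)\to(\xi_*,p_T,e_T)$ and $q\rightharpoonup q_T$. By \eqref{split}, \eqref{mu} and Lemma \ref{dh} b), the energy tends to $e_T+U(\xi_*,q_T)$ from both sides of $T$. We have therefore continued the solution as a conservative one, and \eqref{law} holds on both sides. The bound on $\dot\xi$ follows from \eqref{temp}.

We repeat this at each contact. Suppose that the contact times increase to a finite limit. Since $\xi$ is Lipschitz, the solution eventually stays in one chart. There $E$ and $\|q\|_{L^2}$ are bounded, and $p$ and $e$ are continuous across contacts. So \eqref{temp} holds with uniform constants, and $e+\sigma^2$ is bounded below. But $\sigma\to0$, and $e$ vanishes at some time between any two contacts. This contradiction shows that the solution is global.
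\end{proof}

\section{Uniqueness through a collision}\label{sect6}

By Proposition \ref{local}, it suffices to consider a conservative solution which agrees with ours up to a contact time $T$, and to show that they agree slightly beyond $T$. We take $T=0$.

We first check that any such solution leaves the wall. By (C2), $E$ agrees almost everywhere with a continuous function, whose value at $0$ is $e_T+U(\xi_*,q_T)$. The function $U(\xi(t),q(t))$ is also continuous. So \eqref{epos} and Lemma \ref{dh} c) show that $h>0$ for almost every small $t$. By (C3) and \eqref{split}, $e\to e_T$ along the times where $h>0$, so $\dot h\ne0$ at those times. Rolle's theorem then excludes a second contact near $0$. Thus $\dot\sigma\simeq1$ on some interval $(0,\tau)$, and \eqref{temp} and \eqref{omr} hold there.

The velocity, extended by zero, is divergence free and bounded in $H^1(\R^2)$. For such a field the linear transport equation has at most one solution in $L^\infty_tL^2$, and this solution belongs to $C^0_tL^r$ if the datum is in $L^r$ and the source is in $L^1_tL^r$ \cite{DL}. Hence $q(t)\to q_T$ strongly in $L^r$ as $t\to0^+$.

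A direct Gronwall argument is not available, since $\|\nabla u\|_{L^\infty}$ is of order $t^{-3}$. We will instead compare two solutions at equal values of $\sigma$, in a norm adapted to the gap.

Take $\sigma$ as the independent variable, and pull back by $\Theta=\Theta_{\xi(\sigma)}$. Both solutions then have the body at $B(\sigma^4,0)$. Writing $\wh\omega=(\omega\circ\Theta)\det\nabla\Theta$, we have
\begin{equation}\label{pulled}
\pa_\sigma\wh q+\dv(\wh q\,w)=\frac\lambda{\dot\sigma}(\wh\omega-\wh q),\qquad w=\frac{\nabla^\perp\wh\psi}{\dot\sigma\det\nabla\Theta}-(\nabla\Theta)^{-1}\pa_\sigma\Theta .
\end{equation}
For $0<\tau<\sigma$ let $\Phi_{\tau,\sigma}$ be the flow of $w$ from $\tau$ to $\sigma$. It is conjugate to the flow of $u$, so its Jacobian determinant is bounded above and below. Write $H_\sigma$ for the function $H$ when $h=\sigma^4$. We measure a vector $\mathbf a$ by
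\[
|\mathbf a|_\sigma^2=\frac{(\mathbf a^x)^2}{H_\sigma}+\frac{(\mathbf a^y)^2}{H_\sigma^2}
\]
in the gap, and by its Euclidean norm elsewhere. The dual norm on gradients satisfies $|\nabla\varphi|^*_\sigma\lesssim H_\sigma^{1/2}|\nabla\varphi|$. Integrating from the wall along vertical segments, we find
\begin{equation}\label{hardy}
\big\||\mathbf a|_\sigma\big\|_{L^2}\lesssim
\begin{cases}
\|\mathbf a\|_{H^1}&\text{if }\mathbf a\in H^1_0(\Om),\\
\|\mathbf a\|_{C^1}&\text{if $\mathbf a$ is tangent to }\pa\Om .
\end{cases}
\end{equation}

\begin{lemma}\label{flow}
For $0<\tau<\sigma$ small, almost every $X\in\Om$ and every vector $\mathbf a$,
\[
|\nabla\Phi_{\tau,\sigma}(X)\,\mathbf a|_\sigma\lesssim\big(1+\sigma^2H_\tau(X)^{-1/2}\big)|\mathbf a|_\tau .
\]
\end{lemma}

\begin{proof}
The velocity is bounded, by \eqref{point}. So for short times a trajectory stays in the body, or at a fixed distance from $X_*$, or in the gap. In the first two cases $\nabla w$ is bounded along it and the claim is clear.

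In the gap, the flow of $w$ is the physical flow read in the coordinates $(x,y)$. We follow it in the time $t$. With $\psi$ expressed in terms of $(x,s)$,
\[
\dot x=-\frac{\pa_s\psi}{JH}+\upsilon,\qquad\dot s=\frac1H\Big(\frac{\pa_x\psi}J-s\dot h-2xs\upsilon\Big).
\]
Here $\upsilon\in\sigma^2S^0$ accounts for the motion of the coordinate $x$. By \eqref{exp} and \eqref{temp}, $\psi\in J_0\dot h\,xP(s)+\sigma^2S^1+R$, with $\sigma$ evaluated at the current time.

Put $x=h^{1/2}\sinh z$. Then $\pa_z=H^{1/2}\pa_x$ and $H=h\cosh^2z$, and our norm is equivalent to the Euclidean norm in $(z,s)$. We obtain
\begin{equation}\label{model}
(\dot z,\dot s)=\frac{\dot h}h\,\cW(z,s)+\mathbf r,\qquad\cW=\Big(-\tanh z\,\big(\tfrac12+P'(s)\sech^2z\big),\ (P(s)-s)\sech^2z\Big).
\end{equation}
The remainder $\mathbf r$ is the sum of an element of $\sigma^2S^{-1/2}\subset S^0$ and of $J^{-1}H^{-3/2}(-\pa_sR,\pa_zR)$. The first and second derivatives of $R$ in $(z,s)$ are $O(H^2)$. Therefore $\mathbf r$ and its first derivatives in $(z,s)$ are bounded.

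Now $\dot h>0$ and $0\le P'\le3/2$. Direct differentiation gives
\[
\nabla\cW=\sech^2z\,\Big[\operatorname{diag}\big(-\tfrac12-P',\,P'-1\big)+O(|\tanh z|)\Big],
\]
so the symmetric part of $\nabla\cW$ is at most $(\frac12+C|\tanh z|)\sech^2z$. Along a trajectory, $\frac d{dt}|z|\le-\frac{\dot h}{2h}|\tanh z|+C$. Multiplying by $\sech^2z$ and integrating, we get
\[
\int\frac{\dot h}h\,|\tanh z|\sech^2z\,dt\le C .
\]
We also have
\[
\frac d{dt}\log H=\frac{\dot h}h\,(1-2P'\tanh^2z)\sech^2z+O(1).
\]
Let $H_{\rm in}$ and $H_{\rm out}$ be the values of $H$ at the two ends of the trajectory. By Gronwall's lemma, the differential of the flow is bounded by
\[
C\exp\Big(\frac12\int\frac{\dot h}h\sech^2z\,dt\Big)\lesssim\Big(\frac{H_{\rm out}}{H_{\rm in}}\Big)^{1/2}.
\]
Finally $\dot H=\dot h+2x\dot x\le\dot h+CH$, so $H_{\rm out}\lesssim H_{\rm in}+\sigma^4$, where $\sigma$ is the final value.
\end{proof}

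We now compare two solutions, labelled $1$ and $2$, and write $\delta$ for their difference at the same $\sigma$. Define $n>12$ by $\frac1r+\frac2n=\frac12$, and put $\ep=6/n$. For $\varphi\in W^{1,n}(\Om)$ let
\[
\|\varphi\|_\sigma=\|\varphi\|_{L^n}+\big\||\nabla\varphi|^*_\sigma\big\|_{L^n},
\]
and set
\[
\cD_q(\sigma)=\sup_{\|\varphi\|_\sigma\le1}\int_\Om\delta\wh q\;\varphi,\qquad\cD(\sigma)=|\delta\zeta|+|\delta p|+|\delta E|+\cD_q .
\]
Since $H^2\subset W^{1,n}$, we have $\|\delta\wh q\|_{H^{-2}}\lesssim\cD_q$.

\emph{Step 1: $\cD$ controls the velocities.} By Lemma \ref{enest}, the quantities
\[
\frac\mu{m_0^2},\quad\frac N{m_1^2},\quad\frac{M'}{m_0m_1},\quad\frac{A'}{m_1},\quad U,\quad\frac{\wh\Psi_i}{m_i}\in H^2,\quad\wh\chi\in H^2
\]
are bounded and Lipschitz in $\zeta$ and $\wh q\in H^{-2}$, uniformly in $\sigma$. The first two are uniformly positive. So $|\delta V|\lesssim\cD$. Since $e=E-V\ge e_T/2$ and $\dot h>0$, we can solve \eqref{split} for $m_0\dot h$, and then recover $m_1\dot\zeta$. Using \eqref{hardy} for the last term, we find
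\begin{equation}\label{alg}
|\delta\dot\sigma|+m_0|\delta\dot h|+m_1|\delta\dot\zeta|+\|\delta\wh\psi\|_{H^2}+\big\||\delta w|_\sigma\big\|_{L^2}\lesssim\cD .
\end{equation}

\emph{Step 2: a first bound.} The functions $\zeta$, $p$, $E$ are Lipschitz in $\sigma$, with the same initial values for both solutions. For $\tau\le\sigma$, \eqref{hardy} gives $\||w(\tau)|_\sigma\|_{L^2}\lesssim1$. Testing \eqref{pulled} on $(0,\sigma)$ against a fixed $\varphi$, we conclude that
\begin{equation}\label{first}
\cD(\sigma)\lesssim\sigma .
\end{equation}

\emph{Step 3: the body.} We divide the equations for $\dot\zeta$, $\dot p$ and $\dot E$ by $\dot\sigma$. By \eqref{zeta} and \eqref{alg}, all terms in the resulting equations differ by $O(\cD)$, with the exception of the last term of \eqref{dR}. The difference of that term is bounded by
\[
C\cD+\cD_q\,\|\Xi_j\cdot\nabla\wh\psi\|_\sigma,
\]
where the norm refers to solution $1$. By \eqref{point} and \eqref{temp}, $H^{1/2}|\nabla^2\psi|\lesssim1+\sigma^3/H$. The $L^n$ norm of this function is $O(\sigma^{\ep-1})$. Therefore
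\begin{equation}\label{body}
|\delta\zeta|+|\delta p|+|\delta E|\lesssim\int_0^\sigma\tau^{\ep-1}\cD(\tau)\,d\tau .
\end{equation}

\emph{Step 4: the vorticity.} By \eqref{pulled} and \eqref{alg},
\[
\pa_\sigma\delta\wh q+\dv(\delta\wh q\,w_1)+\frac\lambda{\dot\sigma_1}\delta\wh q=-\dv(\wh q_2\,\delta w)+f,\qquad\|f\|_{L^2}\lesssim\cD .
\]
Let $\|\varphi\|_\sigma\le1$, and let $\Phi$ be the flow of $w_1$. On an interval $(\tau_0,\sigma)$ we test against $\varphi\circ\Phi_{\tau,\sigma}$, multiplied by the bounded integrating factor which removes the third term. The contribution at $\tau_0$ tends to zero with $\tau_0$, because $\delta\wh q(\tau_0)\to0$ strongly in $L^2$. By Lemma \ref{flow} and H\"older's inequality,
\[
\Big|\int\wh q_2\,\delta w\cdot\nabla(\varphi\circ\Phi_{\tau,\sigma})\Big|\lesssim\|\wh q_2\|_{L^r}\,\big\||\delta w|_\tau\big\|_{L^2}\,\big\|1+\sigma^2H_\tau^{-1/2}\big\|_{L^n}.
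\]
Since $\|H_\tau^{-1/2}\|_{L^n}\lesssim\tau^{\ep-2}$, we obtain
\begin{equation}\label{fluid}
\cD_q(\sigma)\lesssim\int_0^\sigma(1+\sigma^2\tau^{\ep-2})\,\cD(\tau)\,d\tau .
\end{equation}

To conclude, let $S(\sigma)=\sup_{0<\tau\le\sigma}\cD(\tau)/\tau$. This is finite by \eqref{first}. Inequalities \eqref{body} and \eqref{fluid} give $S(\sigma)\le C\sigma^\ep S(\sigma)$. Hence $\cD=0$ for small $\sigma$. The two solutions then have the same $\dot\sigma$ as a function of $\sigma$, so they also agree as functions of $t$. Part b) of Theorem \ref{main} follows.

\section{The limit $\al\to0$}\label{sect7}

We now take $\nu=0$ and indicate the dependence on $\al$ by a superscript. For $\al=0$ we define $\cR^0$, $M^0$, $A^0$, $U^0$ and $V^0$ as before, with $H^1_0(\Om)$ in place of $H^2_0(\Om)$. Then \eqref{BS} is the classical Biot--Savart law, and $M^0$ is the sum of the inertia and the added inertia of the body in a perfect fluid.

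\begin{lemma}\label{mosco}
Let $\al_j\to0$, $\xi_j\to\xi$, $\beta_j\to\beta$, and $q_j\to q$ in $H^{-1}$. Assume either that $\xi\in\cQ$, or that $\al_j=0$ for all $j$. Then the minimizers $\psi_j$ in \eqref{BS} converge in $H^1_0$ to the minimizer for $\al=0$ and $(\xi,\beta,q)$. In the first case we also have $\al_j\|\Delta\psi_j\|_{L^2}^2\to0$. In particular $M^0$, $A^0$ and $U^0$ are continuous up to $\pa\cQ$.
\end{lemma}

\begin{proof}
Weak $H^1$ limits of admissible functions are admissible. Conversely, we claim that each function admissible for the limit problem is an $H^1$ limit of admissible functions whose $\al_j$ term tends to zero.

If $\xi\in\cQ$, such a function is a smooth cutoff of $\beta_iY_i+c$ plus an element of $H^1_0(F)$. It suffices to approximate the latter by functions in $C_c^\infty(F)$ and take a diagonal sequence.

If $\xi\in\pa\cQ$, subtract $\beta_i\Lambda_i(\xi)$ instead. The difference is constant on $B$, and the constant is zero because $\int dx/H=\infty$. By Poincar\'e's inequality across the gap it can be cut off near the contact point, so it belongs to $H^1_0(F)$. Moreover $\Lambda_i(\xi_j)\to\Lambda_i(\xi)$ in $H^1$. Indeed, the convergence is clear away from the contact point, and the bound $|\nabla\Lambda_i|\lesssim H^{-1/2}$ shows that the part $|x|<\delta$ of the gap contributes $O(\delta)$ to $\int|\nabla\Lambda_i|^2$. This proves the claim.

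It follows that the minima converge. Since the functionals are quadratic, the minimizers converge as stated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} c)]
The initial energies converge, by Lemma \ref{mosco}, and $\|q^\al\|_{L^r}\le\|q_0\|_{L^r}$. So the $\xi^\al$ are uniformly Lipschitz, and $\pa_tq^\al=-\dv(u^\al q^\al)$ is bounded in $H^{-3}$. Along a subsequence, $\xi^\al\to\xi$, and $q^\al\to q$ in $H^{-1}$, locally uniformly in time. By \eqref{energy}, $E^\al$ converges locally uniformly to a function $E$ such that $E+W(\xi)$ is constant.

Consider a short compact interval on which $h(\xi(t))>0$, and a fixed test field $\phi=\nabla^\perp\eta$ as in \eqref{weak}. Then
\begin{equation}\label{weakal}
\frac d{dt}\int\big(\varrho^\al u^\al\cdot\phi+\al\nabla u^\al:\nabla\phi\big)=\int\varrho^\al\big(u^\al\otimes u^\al:\nabla\phi+g\cdot\phi\big)+O\big(\al\|\nabla u^\al\|_{L^2}^2\big),
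\end{equation}
and the right-hand side is bounded. Adding $\int q^\al\eta$ to the integral on the left gives the component of $\pa_\beta L^\al$ along the rigid field $\phi|_B$. Hence $M^\al\dot\xi^\al+A^\al$ is equicontinuous. By Lemma \ref{mosco}, uniformly on the interval,
\[
\dot\xi^\al\to\dot\xi,\qquad u^\al\to u\text{ in }L^2,\qquad\al\|\nabla u^\al\|_{L^2}^2\to0 .
\]
Passing to the limit in \eqref{weakal}, we get
\[
\frac d{dt}\int\varrho\,u\cdot\phi=\int\varrho\,(u\otimes u:\nabla\phi+g\cdot\phi)
\]
for all divergence free $\phi\in C_c^\infty(\Om)$ which are rigid near the body. This is the weak formulation of the Euler equations coupled with Newton's laws. The limit has energy $E$, and its vorticity in the fluid is $q\in L^\infty_tL^r$.

Now let $T$ be a contact time of $\xi$ which is not grazing, and use the chart at $\xi(T)$. Lemma \ref{enest} is uniform in $\al$, and $p^\al$ is continuous across the contacts of $\xi^\al$. So $p^\al$ is uniformly Lipschitz near $T$, by \eqref{force}. It converges at the times where $h(\xi(t))>0$. Hence, along a further subsequence, it converges uniformly near $T$ to a Lipschitz function $p$. The function
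\[
e=E-V^0(\xi,p,q)
\]
is continuous near $T$, by Lemma \ref{mosco}, and it equals $\frac12\mu^0\dot h^2$ wherever $h>0$. Since $T$ is not grazing, $e(T)>0$.

Observe that $-V^\al$ is the minimum of $L^\al+W-p\cdot\dot\zeta$ over velocities with $\dot h=0$. Since $\cR^\al\ge\cR^0$, we have $V^\al\le V^0$. Therefore, on a fixed interval $I$ around $T$ and for small $\al$,
\[
e^\al\ge E^\al-V^0(\xi^\al,p^\al,q^\al)\ge e(T)/2
\]
at all times where $h^\al>0$. It follows that $h^\al$ vanishes at most once in $I$, and that $\dot h^\al$ can change sign only at that time. By \eqref{Mbound}, the function
\[
f^\al=h^\al+4\al^{1/2}(h^\al)^{1/4}
\]
satisfies $|\dot f^\al|\ge c>0$, with $c$ independent of $\al$. So for each $\delta>0$, the set $\{t\in I\;|\;f^\al\le\delta\}$ is an interval of length at most $2\delta/c$. As $f^\al\to h(\xi)$ uniformly and $h(\xi(T))=0$, we conclude that
\[
h(\xi(t))\ge\tfrac c2|t-T|\qquad\text{on }I .
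\]

Thus $T$ is isolated, and $\dot h=\pm(2e/\mu^0)^{1/2}$ for $\pm(t-T)>0$ small. In particular $\dot h(T^+)=-\dot h(T^-)$. The tangential components of $M^0\dot\xi$ are $p_j-A^0_j$, $j=1,2$, which are continuous at $T$. So the limits $\dot\xi(T^\pm)$ exist, and their difference is $M^0$-orthogonal to $\pa\cQ$. These two facts are the asserted law of reflection, and the proof of Theorem \ref{main} is complete.
\end{proof}

\end{document}
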